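\documentclass[aps,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{How fast the Pegg-Barnett oscillator generates SU($N$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The su($N$) structure of the $N$-level Pegg-Barnett oscillator is made quantitative. Every element of SU($N$) is shown to be exactly a product of $O(N^2)$ truncated displacements of amplitude at most $N^{-1/2}$, and every state is reached with $O(N)$ of them. Both numbers are of optimal order. A bounded linear drive therefore prepares any state in time $O(\sqrt N)$, which is optimal, and performs any unitary in time $O(N^{3/2})$, which is optimal up to a factor $\ln N$. For the supersymmetric oscillator, a number of supercharge pulses independent of $N$ extends the result to SU($2N$). An application to phase measurement in a photon-blockaded cavity is discussed.

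PACS: 03.65.Fd; 02.20.Sv; 02.30.Yy

Keywords: Pegg-Barnett oscillator; su($N$) algebraic structure; control time
\end{abstract}
\maketitle

\section{Introduction}

A mode of light is usually described by an oscillator with infinitely many number states, on which the exponential phase operator fails to be unitary \cite{Susskind}. Pegg and Barnett (P-B) avoided this problem by keeping only the $N=s+1$ states $|0\rangle,\dots,|s\rangle$ \cite{Pegg}. The truncated annihilation operator then satisfies $[a,a^\dagger]=1-N|s\rangle\langle s|$. This oscillator has since become a physical system. When the level $|N\rangle$ of a cavity is blocked by the quantum Zeno effect or by photon blockade \cite{Raimond,Bretheau,Chakram}, a resonant drive ideally produces the evolution
\begin{equation}
\dot U=[\alpha(t)a^\dagger-\bar\alpha(t)a]\,U,\qquad |\alpha(t)|\le1, \label{drive}
\end{equation}
where the maximal drive strength fixes the unit of time.

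Shen \cite{Shen} pointed out that $a$ and $a^\dagger$ give rise to the algebra su($N$), worked out the cases $s=1,2$, and proposed a supersymmetric version. Controllability of the truncated oscillator for every $N$ had been proved by Schirmer, Fu and Solomon \cite{Schirmer}, and it also holds for a related blockade with other matrix elements \cite{Yuan}. These results are qualitative. They imply that a finite number of pulses suffices for each $N$ \cite{DAlessandro}, but they do not say how this number or the control time grows. Quantitative constructions are known when further controls are supplied, such as a driven qubit \cite{Law,Mischuck} or arbitrary number-dependent phase gates \cite{Krastanov}. For Jaynes-Cummings pulses combined with qubit rotations, Huang {\it et al.} \cite{Huang} recently found numerically that approximate gates have depth $O(N^2)$ and take time $O(N^{3/2})$. Quadratic scaling has also been seen numerically for spin chains controlled at one end \cite{Burgarth}. For Eq.~(\ref{drive}) itself we know of no earlier polynomial upper bound.

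In this paper we determine the cost of the su($N$) structure. Put
\begin{equation}
X=(a+a^\dagger)/\sqrt N,\qquad Y=i(a^\dagger-a)/\sqrt N .
\end{equation}
A {\it pulse} is an operator $e^{-itX}$ or $e^{-itY}$ with $|t|\le1$. It is a truncated displacement, which (\ref{drive}) produces in time at most $N^{-1/2}$. A {\it word} is a product of pulses, and its length is the number of factors. We prove the following for $N\ge2$, with absolute constants $C,c>0$.

(i) {\it Any unit vector can be mapped exactly to any other, up to a phase, by a word of length at most $CN$, hence in time $C\sqrt N$.}

(ii) {\it Every element of {\rm SU($N$)} is equal to a word of length at most $CN^2$, hence is produced exactly in time $CN^{3/2}$.}

(iii) {\it The orders $N$, $\sqrt N$ and $N^2$ are optimal. For large $N$, the unitaries that can be approximated within $1/N$, up to a phase, by any drive (\ref{drive}) of duration at most $cN^{3/2}/\ln N$ have Haar measure at most $N^{-N^2/2}$.}

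Statement (ii) is then extended to the supersymmetric oscillator. Throughout, $\|\cdot\|$ is the Euclidean norm or the operator norm. The constants $C$, $c$ and those in $O(\cdot)$ are absolute and may change from line to line.

\section{Algebraic structure of P-B oscillator}

In this section we construct three elementary words from commutators of length at most three, and we analyze the spectrum of one of them. All estimates are uniform in $N$.

Number the levels from the top, $e_k=|s-k\rangle$, and put $\Pi=e_0e_0^\dagger$ and $A=a/\sqrt N$. Then
\begin{equation}
Ae_k=\beta_{k+1}e_{k+1},\qquad \beta_k=\sqrt{1-k/N},\qquad [A,A^\dagger]=1/N-\Pi .
\end{equation}
Hence $\|X\|,\|Y\|\le2$, $\beta_1^2\ge1/2$, and
\begin{equation}
i[X,Y]=2(\Pi-1/N),\quad
[\Pi,X]=\beta_1(e_0e_1^\dagger-e_1e_0^\dagger),\quad
[\Pi,Y]=i\beta_1(e_0e_1^\dagger+e_1e_0^\dagger). \label{comm}
\end{equation}
The first relation is the rank-one condition familiar from Calogero-Moser systems \cite{KKS}.

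To measure how well an operator is localized near the top level, define $\Lambda e_k=10^ke_k$ and $\|E\|_*=\|\Lambda E\Lambda\|$. We write $O_*(x)$ for an operator with $\|E\|_*\le Cx$. This norm is submultiplicative and dominates $\|E\|$. Since $\|\Lambda^{\pm1}X\Lambda^{\mp1}\|\le10.1$, we have $\|[X,E]\|_*\le21\|E\|_*$, and likewise for $Y$. By (\ref{comm}), a nested commutator of $n\ge3$ letters $X,Y$ therefore has $*$-norm at most $2\cdot21^{n-2}$.

Consider a word of at most ten pulses whose parameters have modulus at most $t$. By Dynkin's form of the Baker-Campbell-Hausdorff series, the degree-$n$ part of its logarithm is a real combination of nested commutators of $-iX$ and $-iY$, with coefficients of total modulus at most $(Ct)^n$. Thus, for small $t$, the terms of degree at least $3$ sum to $O_*(t^3)$, and those of degree at least $4$ sum to $O_*(t^4)$.

{\it A phase gate.} Let $\Gamma(g,h)=ghg^{-1}h^{-1}$ and $L(t)=\Gamma(e^{-itX},e^{-itY})$. Then
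\begin{equation}
\log L(t)=2it^2(\Pi-1/N)+O_*(|t|^3).
\end{equation}
The cubic terms cancel in $L(t)L(-t)$, as in standard commutator product formulas \cite{Childs}. For $0\le\theta\le\pi$ and $m$ above an absolute constant, put $K_m(\theta)=[L(t)L(-t)]^m$ with $t=\sqrt{\theta/4m}$, and put $K_m(-\theta)=K_m(\theta)^{-1}$. This word has length $8m$, is continuous in $\theta$, and satisfies
\begin{equation}
\|e^{i\theta/N}K_m(\theta)-e^{i\theta\Pi}\|\le Cmt^4\le C/m . \label{K}
\end{equation}

{\it A coupling gate.} The logarithms of $\Gamma(L(t),e^{-itX})$ and $\Gamma(L(t),e^{-itY})$ are $2t^3[\Pi,X]+O_*(t^4)$ and $2t^3[\Pi,Y]+O_*(t^4)$. For small complex $u$, take $2\beta_1t^3=-{\rm Re}\,u$ in the first word and $2\beta_1t^3={\rm Im}\,u$ in the second. Their product has length $20$, is continuous in $u$, and equals
\begin{equation}
G(u)=1+u\,e_1e_0^\dagger-\bar u\,e_0e_1^\dagger+O_*(|u|^{4/3}). \label{G}
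\end{equation}

{\it A step with a bound state.} Let $\eta>0$ be small and $\tau=\eta^5$. The word $F=e^{-i\tau X}L(\eta^2/\sqrt2)^{-1}$ has length $5$ and logarithm $-i\tau X-i\eta^4(\Pi-1/N)+O_*(\eta^6)$. Up to a phase it is therefore
\begin{equation}
F_0=e^{-i\tau H},\qquad H=X+\Pi/\eta+E,\qquad E=E^\dagger=O_*(\eta). \label{H}
\end{equation}
In the rest of this section $\eta$ lies below an absolute threshold, and no constant depends on $\eta$.

Since $\|X+E\|\le3$ and $\Pi$ has rank one, $H$ has $N-1$ eigenvalues in $[-3,3]$, which we call the band, and one eigenvalue of at least $1/\eta-3$. Let $b$ be a unit eigenvector for the latter. Applying $1-\Pi$ to its eigenvalue equation gives, for a suitable phase of $b$,
\begin{equation}
\|b-e_0\|\le C\eta . \label{b}
\end{equation}

Now let $v=\sum v_ke_k$ be a unit eigenvector with eigenvalue $\lambda$ in the band. Put $\rho=\|\Lambda^{-1}v\|$, so that $\|Ev\|\le C\eta\rho$. The eigenvalue equation reads
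\begin{align}
v_0/\eta+\beta_1v_1+(Ev)_0&=\lambda v_0, \label{row0}\\
\beta_kv_{k-1}+\beta_{k+1}v_{k+1}+(Ev)_k&=\lambda v_k\qquad(1\le k\le N-2). \label{rowk}
\end{align}
With $\mu_k=\max(|v_{k-1}|,|v_k|,\|Ev\|)$, Eq.~(\ref{rowk}) gives $\mu_{k+1}\le5\mu_k/\beta_{k+1}$. The numbers $\beta_j^{-2}$ increase with $j$, and their product over $1\le j\le N-1$ is $N^N/N!\le e^{N-1}$. Hence $\prod_{j\le k}\beta_j^{-2}\le e^k$ for every $k\le N-1$. It follows that $\mu_k\le(5\sqrt e)^k\mu_1\le9^k\mu_1$, and so $\rho\le C\mu_1$.

Equation (\ref{row0}) gives $|v_0|\le C\eta(|v_1|+\eta\rho)$, whence $\rho\le C(|v_1|+\eta\rho)$. For small $\eta$ we obtain
\begin{equation}
\|\Lambda^{-1}v\|\le C|v_1|,\qquad v_0/\eta=-\beta_1v_1+O(\eta|v_1|). \label{loc}
\end{equation}

The size of $v_1$ is fixed by a virial identity. By (\ref{comm}) and (\ref{H}),
\begin{equation}
i[H,Y]=2(\Pi-1/N)-(\beta_1/\eta)(e_0e_1^\dagger+e_1e_0^\dagger)+O_*(\eta).
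\end{equation}
Take the matrix element between unit band eigenvectors $v,v'$ with eigenvalues $\lambda,\lambda'$, and use (\ref{loc}):
\begin{equation}
i(\lambda-\lambda')\langle v,Yv'\rangle=2\beta_1^2\,\bar v_1v_1'\,[1+O(\eta)]-\frac2N\langle v,v'\rangle .
\end{equation}
For $v'=v$ this gives $\beta_1^2|v_1|^2=[1+O(\eta)]/N$. For $v'\perp v$ the right side then has modulus at least $1/N$, while $\|Y\|\le2$. Consequently
\begin{equation}
|v_1|^2\ge\frac1{2N},\qquad \|\Lambda^{-1}v\|^2\le\frac CN,\qquad |\lambda-\lambda'|\ge\frac1{2N}. \label{spec}
\end{equation}

We now use the following consequence of the Hilbert inequality of Montgomery and Vaughan \cite{MV}. If real numbers $\omega_j$ are at mutual distance at least $\Delta$ modulo $2\pi$, then for all complex $c_j$,
\begin{equation}
\Big|\sum_{k=1}^M\Big|\sum_jc_je^{-ik\omega_j}\Big|^2-M\sum_j|c_j|^2\Big|\le\frac{2\pi}\Delta\sum_j|c_j|^2 .
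\end{equation}
Let the $\omega_j$ be $\tau$ times the band eigenvalues, and put $\Delta=\tau/2N$, $M=\lceil8\pi N/\tau\rceil$ and $\sigma=\sqrt{M/N}\ge1$. Then $2\pi/\Delta\le M/2$. Expand a vector $y\perp b$ in band eigenvectors and apply the inequality to each component of $F_0^ky$. By (\ref{spec}),
\begin{equation}
\sum_{k=1}^M|\langle e_1,F_0^ky\rangle|^2\ge\frac{\sigma^2}4\|y\|^2,\qquad
\sum_{k=1}^M\|\Lambda^{-1}F_0^ky\|^2\le C\sigma^2\|y\|^2 .
\end{equation}

We need these two bounds in dual form. Let $P=1-bb^\dagger$, and define $S:\mathbb C^M\to b^\perp$ by $Sw=\sum_kw_kF_0^{-k}Pe_1$. The first bound shows that $S$ has the right inverse $S^+=S^\dagger(SS^\dagger)^{-1}$, with
\begin{equation}
\|S^+\|\le2/\sigma . \label{right}
\end{equation}
The second bound and the Cauchy-Schwarz inequality show that, for arbitrary vectors $f_k$,
\begin{equation}
\Big\|\sum_{k=1}^MF_0^{-k}Pf_k\Big\|\le C\sigma\Big(\sum_{k=1}^M\|\Lambda f_k\|^2\Big)^{1/2}. \label{dual}
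\end{equation}
Thus localized errors made during $M$ steps add in quadrature. This is why steps of fixed accuracy will be enough.

\section{Generation of states and of SU($N$)}

Here we prove (i) and (ii). We first control the states in a neighborhood of $e_0$ whose size is independent of $N$. The starting point, a linearized problem solved by an inequality for exponential sums, is the moment method of bilinear control \cite{Beauchard}.

{\it States near the top level.} Let $\delta>0$ be a small absolute constant, fixed below, and choose $\eta$ so that $\|b-e_0\|\le\delta$. No constant in (\ref{G}), (\ref{right}) or (\ref{dual}) depends on $\eta$, so this order of choices is legitimate, and $M=O(N)$. Put
\begin{equation}
\mathcal D=\{v:\|v\|=1,\ \|(1-\Pi)v\|\le\delta\},\qquad
\mathcal B=\{p\in b^\perp:\|p\|\le3\delta\}.
\end{equation}
For $v\in\mathcal D$ and $p\in\mathcal B$, let $w=S^+p$. Then $\|Pv\|\le2\delta$ and $\|w\|\le6\delta/\sigma$. Starting from $x_0=v$, define for $1\le k\le M$
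\begin{equation}
x_k'=F_0x_{k-1},\qquad \zeta_k=\frac{\langle b,x_k'\rangle}{|\langle b,x_k'\rangle|},\qquad x_k=G(w_k\bar\zeta_k)\,x_k' . \label{rec}
\end{equation}
The factor $\bar\zeta_k$ compensates the phase accumulated by the bound state.

Write $y_k=Px_k$. If $\|y_{k-1}\|\le r\le1/2$, then $\zeta_k$ is defined and $\|x_k'-\zeta_ke_0\|\le2r+\delta$. Equation (\ref{G}) then gives
\begin{equation}
x_k=x_k'+w_ke_1+f_k,\qquad \|\Lambda f_k\|\le C(r+\delta^{1/3})|w_k| . \label{f}
\end{equation}
Since $P$ commutes with $F_0$,
\begin{equation}
F_0^{-k}y_k=Pv+\sum_{l=1}^kF_0^{-l}P(w_le_1+f_l). \label{duh}
\end{equation}

As long as $\|\Lambda f_l\|\le|w_l|$ for all $l\le k$, Eqs.~(\ref{dual}) and (\ref{duh}) yield $\|y_k\|\le C_1\delta$, with an absolute constant $C_1\ge2$. For small $\delta$, Eq.~(\ref{f}) with $r=C_1\delta$ in turn gives $\|\Lambda f_{k+1}\|\le|w_{k+1}|$. By induction, the recursion (\ref{rec}) is defined for all $k\le M$, and $\|\Lambda f_k\|\le C\delta^{1/3}|w_k|$. Using (\ref{dual}) once more, together with $Sw=p$, we find
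\begin{equation}
\|F_0^{-M}y_M-Pv-p\|\le C\delta^{4/3}.
\end{equation}

Fix $\delta$ so that the right side is at most $\delta$. Then $\Phi(v,p)=p-F_0^{-M}y_M$ maps $\mathcal D\times\mathcal B$ continuously into $\mathcal B$. Let $\tilde V(v,p)$ be the word of length $25M$ obtained from (\ref{rec}) by using $F$ in place of $F_0$. If $\Phi(v,p)=p$, then $y_M=0$, that is, $\tilde V(v,p)v\in\mathbb Cb$.

Brouwer's theorem provides such a $p$ for each $v$. In particular, some word $V_0$ of length $25M$ maps $e_0$ into $\mathbb Cb$. Putting $V=V_0^{-1}\tilde V$, we obtain words $V(v,p)$ of length $O(N)$, continuous on $\mathcal D\times\mathcal B$, such that
\begin{equation}
\Phi(v,p)=p\quad\Longrightarrow\quad V(v,p)\,v\in\mathbb Ce_0 . \label{local}
\end{equation}
Thus every $v\in\mathcal D$ is mapped into $\mathbb Ce_0$ by a word of length $O(N)$.

{\it Arbitrary states.} We enlarge the neighborhood by amplitude amplification \cite{Brassard}. Up to a phase, any unit vector is $v=\cos\varphi\,e_0+\sin\varphi\,v_\perp$, where $v_\perp$ is a unit vector orthogonal to $e_0$ and $0\le\varphi\le\pi/2$. Let $q=\lceil\pi/4\delta\rceil$. The vector $v'=\cos(\varphi/2q)e_0+\sin(\varphi/2q)v_\perp$ lies in $\mathcal D$, so a word $V$ of length $O(N)$ maps it into $\mathbb Ce_0$.

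With $R=e^{i\pi\Pi}$, the product of reflections $V^{-1}RVR$ rotates the plane of $e_0$ and $v_\perp$ by $\varphi/q$. Its $q$th power maps $e_0$ to $v$. Replace each $R$ in this power by $K_m(\pi)$, with $m$ a large absolute constant. By (\ref{K}), the resulting word $W$ has length $O(N)$ and maps $e_0$ to within $\delta$ of $v$, up to a phase. Then $W^{-1}v\in\mathcal D$, and one more word of length $O(N)$ maps this vector into $\mathbb Ce_0$. Any two states can be joined through $e_0$, which proves (i).

{\it Arbitrary unitaries.} A unitary is a product of $N$ rank-one phase gates, each of which can be reduced to state preparation \cite{Knill}. Our phase gate is only approximate. To remove its error we need a factorization that depends continuously on the unitary.

For Hermitian $B$, let ${\rm Cay}(B)=(1+iB)(1-iB)^{-1}$. Then
\begin{equation}
{\rm Cay}(B)-{\rm Cay}(B')=2i(1-iB)^{-1}(B-B')(1-iB')^{-1}. \label{cay}
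\end{equation}
Let $\epsilon>0$ be small, and let $\mathcal K$ be the compact convex set of Hermitian $B$ with $\|B-\epsilon\|\le\epsilon^2$. For $B\in\mathcal K$ put
\begin{equation}
g_k=B^{1/2}e_k,\qquad B_k=\sum_{j=0}^kg_jg_j^\dagger,\qquad B_{-1}=0 .
\end{equation}
Then $0\le B_k\le B_{N-1}=B\le2\epsilon$. By (\ref{cay}), the unitary ${\rm Cay}(B_k){\rm Cay}(B_{k-1})^{-1}$ differs from $1$ by a rank-one operator of norm at most $4\epsilon$, whose range is spanned by $(1-iB_k)^{-1}g_k$. Let $u_k$ be this vector after normalization. It follows that
\begin{equation}
{\rm Cay}(B)=\prod_k\exp(i\theta_ku_ku_k^\dagger),\qquad |\theta_k|<\pi/2, \label{fact}
\end{equation}
where $u_k$ and $\theta_k$ are continuous in $B$, and $k$ decreases from left to right in all products.

Because $\|g_k/\sqrt\epsilon-e_k\|\le\epsilon$ and $\|(1-iB_k)^{-1}-1\|\le2\epsilon$, we have $\|u_k-e_k\|\le C\epsilon$. Fix $\epsilon$ so that this is at most $\delta$. By the spectral theorem, there is an absolute $\gamma>0$ such that ${\rm Cay}^{-1}$ maps the unitaries within $2\gamma$ of the scalar ${\rm Cay}(\epsilon)$ continuously into $\mathcal K$.

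By (i), we can fix words $W_k$ of length $O(N)$ with $W_ke_k\in\mathbb Ce_0$. Then $W_ku_k\in\mathcal D$. For $B\in\mathcal K$ and $p_0,\dots,p_{N-1}\in\mathcal B$, define $T_k=V(W_ku_k,p_k)W_k$ and
\begin{equation}
U_0=\prod_kT_k^{-1}e^{i\theta_k\Pi}T_k,\qquad
U_1=\prod_kT_k^{-1}e^{i\theta_k/N}K_m(\theta_k)T_k .
\end{equation}
By (\ref{K}), a suitable $m=O(N)$ ensures $\|U_0-U_1\|\le CN/m\le\gamma$. Up to a phase, $U_1$ is then a word of length $O(N^2)$.

Let $U$ be a unitary with $\|U-1\|\le\gamma$, and put $U_*={\rm Cay}(\epsilon)U$. The map
\begin{equation}
\big(B,(p_k)\big)\longmapsto\Big({\rm Cay}^{-1}(U_0U_1^{-1}U_*),\ \big(\Phi(W_ku_k,p_k)\big)\Big)
\end{equation}
sends $\mathcal K\times\mathcal B^N$ continuously into itself, so it has a fixed point. At that point, (\ref{local}) gives $T_ku_k\in\mathbb Ce_0$ for every $k$, and hence $U_0={\rm Cay}(B)$ by (\ref{fact}). The first component gives ${\rm Cay}(B)=U_0U_1^{-1}U_*$. Therefore $U_1=U_*$ exactly.

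Every unitary is a product of $\lceil\pi/\gamma\rceil$ unitaries within $\gamma$ of $1$. Up to a phase, it is therefore a word of length $O(N^2)$.

It remains to remove the phase. In an eigenbasis, an element of SU($N$) equals $\Gamma(Z,D)$, where $Z$ is the cyclic shift and $D$ is a diagonal unitary. Indeed, the ratios of cyclically consecutive entries of $D$ can be any phases with product $1$. Phases cancel in $\Gamma$, so we may replace $Z$ and $D$ by words of length $O(N^2)$. This proves (ii).

\section{The lower bounds}

In this section we prove (iii). A word with a given pattern of $p$ letters depends smoothly on $p$ real parameters. Words of length less than $N^2-1$ thus fill a null subset of SU($N$). Likewise, words of length less than $2N-2$ reach only a null set of pure states from a given one.

For the time needed to prepare a state, let $\hat n=a^\dagger a$. The relation $[\hat n,a]=-a$ survives truncation, so (\ref{drive}) gives
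\begin{equation}
\Big|\frac{d}{dt}\langle\hat n\rangle\Big|\le2|\langle a\rangle|\le2\sqrt{\langle\hat n\rangle}. \label{speed}
\end{equation}
Going from $|0\rangle$ to $|s\rangle$ therefore takes time at least $\sqrt s$.

A continuous drive has infinitely many parameters, and we count distinguishable unitaries instead, in the spirit of Ref.~\cite{Lloyd}. No bound on the bandwidth is assumed. Multiply the time variable by $\sqrt N$. Then (\ref{drive}) becomes $\dot U=\dot ZU$, where $Z=zA^\dagger-\bar zA$ and $|\dot z|\le1$.

Let $\ell=\lceil\ln N\rceil$, and consider an interval of rescaled duration at most $\ell$ that starts with $z=0$ and $U=1$. Write $U=e^ZV$ and $h(r)=e^{-rZ}\dot Ze^{rZ}$. Then
\begin{equation}
\dot VV^{-1}=h(1)-\int_0^1h(r)\,dr=\int_0^1r\,h'(r)\,dr
=2i\,{\rm Im}(z\dot{\bar z})\int_0^1r\,(\xi_r\xi_r^\dagger-1/N)\,dr,
\end{equation}
where $\xi_r=e^{-rZ}e_0$ and we used $[Z,\dot Z]=2i\,{\rm Im}(z\dot{\bar z})(1/N-\Pi)$.

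The matrix $Z$ is tridiagonal and $\|Z\|\le2\ell$. The part of $\xi_r$ outside the top $20\ell$ levels thus has norm at most
\begin{equation}
\sum_{k\ge20\ell}\frac{(2\ell)^k}{k!}\le e^{-20\ell}e^{2e\ell}\le e^{-14\ell}.
\end{equation}
Deleting this part changes $V$ by at most $2\ell^2e^{-14\ell}\le N^{-10}$. To this accuracy, $U$ is the product of a phase, an operator $e^Z$ with $|z|\le\ell$, and a unitary on the top $20\ell$ levels. Round each of these $O(\ell^2)$ parameters to an inverse power of $N$. We obtain a set of at most $\exp(C\ell^3)$ unitaries that approximates every such $U$, multiplied by any phase, within $2N^{-10}$.

A drive of duration $cN^{3/2}/\ln N$ consists of $j\le1+cN^2/(\ell\ln N)$ such intervals, and $j\le N^2$. The unitaries that it can approximate within $1/N$, up to a phase, are therefore covered by $\exp(Cj\ell^3)$ balls of radius $2/N$. For small $c$ and large $N$, the number of balls is at most $N^{N^2/4}$.

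A ball of radius $r$ in U($N$) has Haar measure at most $(3r)^{N^2}$. To see this, note that by comparison of volumes the Hermitian matrices of norm at most $1$ contain at least $(3r)^{-N^2}$ points at mutual distance at least $3r$. By (\ref{cay}), the Cayley transform does not decrease these distances. The balls of radius $r$ about the images are thus disjoint, and they have equal measure.

The total measure is at most $N^{N^2/4}(6/N)^{N^2}\le N^{-N^2/2}$ for large $N$. This proves (iii). It is thus shown that the least time $T_N$ in which (\ref{drive}) can produce every element of SU($N$) satisfies
\begin{equation}
cN^{3/2}/\ln N\le T_N\le CN^{3/2}. \label{TN}
\end{equation}

\section{The supersymmetric case}

The supersymmetric P-B oscillator of Ref.~\cite{Shen} is modeled on the supercharges $Q=a^k\sigma_+/\sqrt{k!}$ and $Q^\dagger$ of the $k$-photon Jaynes-Cummings model. We take $a$ to be the truncated operator, so that they act on $\mathbb C^N\otimes\mathbb C^2$, and we assume $N\ge4k$. One has $Q|n,\downarrow\rangle=q_n|n-k,\uparrow\rangle$ with $q_n=\binom nk^{1/2}$. Consider the single supercharge pulse
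\begin{equation}
J=\exp[-i\pi(Q+Q^\dagger)/4q_s].
\end{equation}
Call an operator {\it available} if, up to a phase, it is a product of factors $J^{\pm1}$ and $V\otimes1$ with $V\in{\rm U}(N)$, whose number is bounded in terms of $k$ alone. We show that every unitary is available.

For $k\le n\le s$, the operator $J$ preserves the plane $\mathcal P_n$ spanned by $|n-k,\uparrow\rangle$ and $|n,\downarrow\rangle$. It rotates the Bloch sphere of this plane about the first axis by $\vartheta_n=\pi q_n/2q_s$, and it fixes the remaining basis vectors. For $n\ge N/2$ we have $q_n^2/q_s^2\ge4^{-k}$, so $2^{-k-1}\pi\le\vartheta_n\le\pi/2$. A greedy choice gives a set $\mathcal N$ of at least $N/9$ such $n$ for which all the levels $n$ and $n-k$ are distinct.

For $V={\rm diag}(e^{i\psi_n})$, the operator $V\otimes1$ acts on $\mathcal P_n$ as a phase times a rotation about the third axis by $\psi_n-\psi_{n-k}$. These angles can be prescribed independently. The operator $J(V\otimes1)J^{-1}$ performs the same rotations about axes tilted by $\vartheta_n$. By Lowenthal's theorem \cite{Lowenthal}, every rotation is a product of at most $\lceil\pi/\vartheta\rceil+1$ rotations about two axes that enclose an angle $\vartheta\in(0,\pi/2]$.

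There is consequently an available operator that acts on each $\mathcal P_n$, $n\in\mathcal N$, as a prescribed element of SU(2) times a phase, and by phases on the other planes and on the remaining basis vectors. The commutator $\Gamma$ of two such operators contains no phases, and every element of SU(2) is a commutator. Hence any direct sum of elements of SU(2) on the planes $\mathcal P_n$, $n\in\mathcal N$, extended by the identity, is available.

Conjugating by a permutation of the levels, we can move these planes to ${\rm span}\{|i,\uparrow\rangle,|j,\downarrow\rangle\}$, for any family of at most $|\mathcal N|$ pairs $(i,j)$ whose levels are all distinct. For fixed $d\not\equiv0$ modulo $N$, the $N$ pairs $(n,n+d)$ split into three families with distinct levels, and each of these splits into five families of the allowed size. Thus any direct sum of elements of SU(2) on the planes ${\rm span}\{|n,\uparrow\rangle,|n+d,\downarrow\rangle\}$ is available, with levels taken modulo $N$.

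Let $\oplus$ refer to the two spin components, and let $D={\rm diag}(e^{i\phi_n})$. Then $D\oplus D^{-1}$ is available. It is the product of three operators of the above type, with $d=1,-1,-2$, which apply the phases $(e^{i\phi_n},e^{-i\phi_n})$, $(e^{-i\phi_n},e^{i\phi_n})$ and $(e^{i\phi_n},e^{-i\phi_n})$ to the pairs $(n,n+1)$, $(n+2,n+1)$ and $(n+2,n)$, respectively.

We finish with two standard decompositions \cite{Shende}. First, diagonalizing $U_1U_2^{-1}=VD^2V^{-1}$ gives
\begin{equation}
U_1\oplus U_2=(V\otimes1)(D\oplus D^{-1})(DV^{-1}U_2\otimes1),
\end{equation}
so all block-diagonal unitaries are available. Second, the cosine-sine decomposition writes any unitary as a direct sum of real rotations in the planes ${\rm span}\{|n,\uparrow\rangle,|n,\downarrow\rangle\}$, placed between two block-diagonal unitaries. A cyclic shift of the lower block is itself block diagonal and turns these planes into those with $d=1$. Hence every unitary is available.

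We now apply (ii) to the factors $V\otimes1$ and remove the phase by a commutator, as before. The conclusion is as follows: {\it for $N\ge4k$, every element of {\rm SU($2N$)} is a product of at most $C_kN^2$ oscillator pulses and at most $C_k$ factors $J^{\pm1}$, where $C_k$ depends only on $k$.} The order $N^2$ is optimal by the dimension count of the previous section.

\section{A potential application}

The P-B phase operator has the eigenstates $|\theta_m\rangle=N^{-1/2}\sum_ne^{2\pi imn/N}|n\rangle$. Consider a cavity with an ideal blockade at level $N$ and a drive of strength at most $\Omega$. By (i), each phase state can be prepared exactly from the vacuum in time $C\sqrt N/\Omega$. Its mean photon number is $s/2$, so (\ref{speed}) shows that no drive can do this in less than $\sqrt{s/2}/\Omega$. By (ii), the phase basis can be mapped exactly onto the number basis in time $CN^{3/2}/\Omega$. Photon counting then measures the P-B phase, with no control other than the linear drive.

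If photons leak out at rate $\kappa$, the probability of a loss during a time $T$ is at most $\kappa sT$. It is thus $O(\kappa N^{3/2}/\Omega)$ for the preparation and $O(\kappa N^{5/2}/\Omega)$ for the change of basis. Within this model, a drive that grows polynomially with $N$ is enough to overcome the loss. The errors of a blockade of finite strength are not included in these estimates.

\section{Conclusion}

The truncated position and momentum of the P-B oscillator generate SU($N$) exactly with $\Theta(N^2)$ short pulses. They generate all states with $\Theta(N)$ pulses and in time $\Theta(\sqrt N)$, and the control time for unitaries has exponent $3/2$. The same pulse number holds for SU($2N$) in the supersymmetric case, with a bounded number of supercharge pulses. The rank-one commutator is responsible for both sides of the time estimate: it fixes the boundary weights and level spacings in the construction, and it localizes the effect of a drive in the lower bound.

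We have not determined whether the logarithm in (\ref{TN}) can be removed. The constants have not been optimized, and the exact pulse parameters come from a fixed-point theorem, so an efficient method of computing them remains to be found.

\end{document}
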